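# A short proof of Gouëzel's almost sure invariance principle, with a better exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouëzel proved an almost sure invariance principle for $\mathbb R^d$-valued processes that are bounded in $L^p$ and satisfy a decorrelation condition on their characteristic functions. We give a short proof that uses only textbook facts and quotes no strong approximation theorem. It also lowers the threshold for the error exponent from $p/(4p-4)$ to $\max(1/4,1/p)$, which is optimal for $2<p\le4$.

## 1. Introduction

Let $(A_\ell)_{\ell\ge0}$ be an $\mathbb R^d$-valued process, and put $S(F)=\sum_{\ell\in F}A_\ell$. Intervals are intervals of nonnegative integers. We write $|\cdot|$ for Euclidean norm, operator norm or cardinality, and $\|\cdot\|_q$ for the $L^q$ norm. Positive constants $C,c$ may change from line to line. Gouëzel's hypotheses are the following.

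**(H)** There are $\varepsilon_0,C,c>0$ with this property. Let $J_1<\dots<J_r$ be nonempty intervals, each adjacent to the next, except that $k\ge1$ integers lie between $J_s$ and $J_{s+1}$. Then, whenever all $|t_j|\le\varepsilon_0$,
$$
\Big|\mathbb E e^{i\sum_{j\le r}\langle t_j,S(J_j)\rangle}-\mathbb E e^{i\sum_{j\le s}\langle t_j,S(J_j)\rangle}\,\mathbb E e^{i\sum_{j>s}\langle t_j,S(J_j)\rangle}\Big|\le C\big(1+\max_j|J_j|\big)^{Cr}e^{-ck}.
$$

**(C)** There is a matrix $\Sigma^2$ such that $\big|\operatorname{cov}S(I)-|I|\Sigma^2\big|\le C_\alpha|I|^\alpha$ for every $\alpha>0$ and every interval $I$.

**Theorem.** *Let $(A_\ell)$ be bounded in $L^p$, where $2<p<\infty$, and satisfy* (H).

(a) *Assume* (C) *and $\sum_\ell|\mathbb EA_\ell|<\infty$. Let $\lambda>\max(1/4,1/p)$. On an extension of the probability space there are independent $\mathcal N(0,\Sigma^2)$ vectors $B_\ell$ such that*
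$$\sum_{\ell<k}(A_\ell-B_\ell)=o(k^\lambda)\quad\text{almost surely.}$$
*In particular, $k^{-1/2}\sum_{\ell<k}A_\ell$ converges in law to $\mathcal N(0,\Sigma^2)$. The matrix $\Sigma^2$ may be degenerate.*

(b) *If the process is centered and stationary, then* (C) *holds, even with $\alpha=0$. Hence $\operatorname{cov}S([0,k))/k\to\Sigma^2$, and* (a) *applies.*

### Previous results

Gouëzel [G, Theorems 1.2 and 1.3] proved this for $\lambda>p/(4p-4)$, after earlier vector-valued results of Berkes and Philipp [BP] and Melbourne and Nicol [MN]. The later extensions that I know, such as [A, DH, Ha], build on his argument, and I know of no simpler proof. Better rates are known under structural assumptions other than (H), for example for functions of independent variables [BLW] and for Young towers [Ko].

### What is new

The main contribution is the proof. The table compares it with Sections 3–6 of [G].

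| Task | In [G] | Here |
|---|---|---|
| Decoupling | Repeated smoothing, Prokhorov distance, Strassen–Dudley theorem | One total variation bound |
| Moments | A recursion in $L^2$, then a bootstrap to $L^{p-\eta}$ | Direct expansion of a moment |
| Gaps and incomplete blocks | Another decoupling, the Gál–Koksma theorem, Serfling's inequality | The same moment bound |
| Independent vectors | Zaitsev's strong approximation theorem [Z2], quoted | A one-page interpolation |
| Degenerate $\Sigma^2$ | A separate blocking argument | A projection |

The exponent is also better for every finite $p>2$, because
$$\frac p{4p-4}=\frac14+\frac1{4p-4}=\frac1p+\frac{(p-2)^2}{4p(p-1)}.$$
To my knowledge this improvement is new under (H).

The threshold $1/p$ cannot be lowered. For i.i.d. variables the conclusion forces $A_k=o(k^\lambda)$, and hence $\mathbb E|A_0|^{1/\lambda}<\infty$ by Borel–Cantelli. I make no claim that $1/4$ is optimal for $p>4$.

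### Borrowed ideas

Two ideas come from [G]: smoothing by a variable with compactly supported characteristic function, and gaps arranged in a Cantor-like pattern. No result of [G] is used.

The statement of Proposition 2 is weaker than the Komlós–Major–Tusnády theorem and its multidimensional versions [KMT, E, Z1]. Its interest lies in its short proof, which combines three known ideas:

- Haar coordinates, which underlie [KMT] and are used with an $\ell^\infty$ coupling in [BK];
- bounding a transport distance by the conditional velocity of a Gaussian interpolation [OV, LNP];
- estimating that velocity with an exchangeable pair [Bo, FK].

The Stein-method strong approximations in [Ch, YA, FSWW] build their couplings recursively. We couple all scales at once, by adding noise of the same size to every unnormalized Haar coefficient. A similar device is used in differential privacy [DNPR].

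### Standard facts used

**(T1) Rosenthal's and Doob's inequalities** [R, Ka]. For independent centered $\xi_1,\dots,\xi_w\in\mathbb R^d$ and $q\ge2$,
$$
\mathbb E\Big|\sum\xi_i\Big|^q\le C_{q,d}\Big[\Big(\sum\mathbb E|\xi_i|^2\Big)^{q/2}+\sum\mathbb E|\xi_i|^q\Big]\le 2C_{q,d}\,w^{q/2-1}\sum\mathbb E|\xi_i|^q,
$$
and $\mathbb E\max_k|\sum_{i\le k}\xi_i|^2\le4\sum\mathbb E|\xi_i|^2$.

**(T2) Kantorovich–Rubinstein duality** [V]. For two laws with finite first moments on a finite-dimensional normed space, the minimum of $\mathbb E\|X-Y\|$ over couplings equals the supremum of $\mathbb Ef(X)-\mathbb Ef(Y)$ over 1-Lipschitz $f$. By mollification, smooth $f$ suffice.

**(T3) Transfer** [Ka]. Given a random vector $X$ and a joint law whose first marginal is the law of $X$, one can realize it as $(X,Y)$, with $Y$ a function of $X$ and an independent uniform variable.

**(T4) Conditional maximal coupling** (cf. [Be]). Write $\mathcal L$ for a law and $d_{TV}(\mu,\mu')=\sup_B|\mu(B)-\mu'(B)|$. Suppose $d_{TV}(\mathcal L(U,U'),\mathcal L(U)\otimes\pi)\le\beta$. Then some function $Y$ of $U,U'$ and an independent uniform variable has law $\pi$, is independent of $U$, and satisfies $\mathbb P(Y\ne U')\le\beta$. One simply couples $\mathcal L(U'\mid U)$ maximally with $\pi$.

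## 2. Decoupling in total variation

Subtracting the means preserves (H) and (C) and changes the partial sums by $O(1)$. So we assume that the process is centered.

Let $g\neq0$ be a smooth function supported in the ball of radius $\varepsilon_0/2$. The probability density proportional to $|\hat g|^2$ has all moments, and its characteristic function $\chi$ vanishes for $|t|>\varepsilon_0$. Take i.i.d. vectors $V_\ell$ with this density, independent of the process, and **replace $A_\ell$ by $A_\ell+V_{\ell+1}-V_\ell$.**

This adds $V_b-V_a$ to $S([a,b))$, and adds $2\operatorname{cov}V_0$ to its covariance. It preserves centering, stationarity and boundedness in $L^p$. Also, $V_k=o(k^\lambda)$ almost surely by Borel–Cantelli. It therefore suffices to prove the conclusions for the new process, to which $A_\ell$ and $S$ now refer. Hypothesis (H) for the original process is used only in the next lemma.

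**Lemma 1.** *Let $I_1<\dots<I_r$ be nonempty intervals in $[0,n)$, no two adjacent, with $k$ integers between $I_s$ and $I_{s+1}$. Put $U=(S(I_j))_{j\le s}$ and $U'=(S(I_j))_{j>s}$. Then*
$$\beta(U,U'):=d_{TV}\big(\mathcal L(U,U'),\ \mathcal L(U)\otimes\mathcal L(U')\big)\le n^Ce^{-ck/r}.$$

*Proof.* The $r$ sums involve $2r$ distinct vectors $V_\ell$. Thus the characteristic functions of the two laws are those for the original process, multiplied by $\prod_j|\chi(t_j)|^2$. They vanish unless all $|t_j|\le\varepsilon_0$.

Apply (H), treating the other gaps as intervals with frequency $0$. There are at most $2r$ intervals, so the characteristic functions differ by at most $n^{Cr}e^{-ck}$. By Fourier inversion, the two laws have densities on $\mathbb R^{dr}$ that differ by at most $n^{C_1r}e^{-ck}$, for some constant $C_1$.

By Markov's inequality, each law gives mass at most $Cn/R$ to the complement of $[-R,R]^{dr}$. Hence
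$$\beta(U,U')\le(2R)^{dr}n^{C_1r}e^{-ck}+Cn/R.$$
Take $2R=n^{-C_1/d}e^{ck/(2dr)}$. ∎

Hölder's inequality, applied to the absolute difference of the two laws, gives the usual covariance bound
$$|\operatorname{cov}(f_1(U),f_2(U'))|\le2\,\beta(U,U')^{1-2/p}\,\|f_1(U)\|_p\,\|f_2(U')\|_p.\tag{1}$$

**Proof of (b).** By Lemma 1 and (1), $\gamma_k=\operatorname{cov}(A_0,A_k)$ decays exponentially. Put $\gamma_{-k}=\gamma_k^{\mathsf T}$ and $\Sigma^2=\sum_{k\in\mathbb Z}\gamma_k$. Then
$$\big|\operatorname{cov}S(I)-|I|\Sigma^2\big|\le\sum_{k\in\mathbb Z}|k|\,|\gamma_k|<\infty.\qquad∎$$

## 3. Gaussian approximation of independent vectors

**Proposition 2.** *Let $N$ be a power of $2$, let $M\ge1$ and let $\varepsilon>0$. Let $\eta_0,\dots,\eta_{N-1}\in\mathbb R^d$ be independent and centered, with identity covariance and $|\eta_i|\le M$. They can be coupled with independent standard Gaussian vectors $G_i$ so that*
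$$\mathbb E\max_{k\le N}\Big|\sum_{i<k}(\eta_i-G_i)\Big|\le C_{d,\varepsilon}M^3N^\varepsilon.$$

*Proof.* Fix $q>\max(2,1/\varepsilon)$ and put $b=1+\log_2N$. Constants depend only on $d$ and $q$.

**Haar coordinates.** The $N$ Haar functions $h$ on $[0,N)$ are the constant $1$ and, for each dyadic interval of length at least $2$, the function equal to $1$ on its left half, $-1$ on its right half and $0$ elsewhere. They are orthogonal, and each point lies in the support of exactly $b$ of them. Let $w_h$ be the size of the support of $h$.

For $x\in(\mathbb R^d)^N$, put $\hat x_h=\sum_ih(i)x_i$ and $|\hat x|_\infty=\max_h|\hat x_h|$. Then $x_i=\sum_hh(i)\hat x_h/w_h$. The sum $\sum_{i<k}h(i)$ has modulus at most $w_h$, and vanishes unless $h(k-1)\ne0$. Therefore
$$\max_k\Big|\sum_{i<k}x_i\Big|\le b\,|\hat x|_\infty.$$
By (T2), it suffices to prove that
$$|\mathbb Ef(\hat\eta)-\mathbb Ef(\hat G)|\le CM^3b^2N^{1/q}\tag{2}$$
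for every smooth $f$ that is 1-Lipschitz for $|\cdot|_\infty$.

**Interpolation.** Let $Z=(Z_h)$ be independent standard Gaussian vectors, independent of $\eta$. For $s\ge0$ put
$$W=W(s)=\hat\eta+sZ,\qquad X_h(s)=\sqrt{\frac{w_h}{w_h+s^2}}\;W_h.$$
Then $X(0)=\hat\eta$. As $s\to\infty$, $X(s)$ converges in $L^1$ to $(\sqrt{w_h}Z_h)_h$, which has the law of $\hat G$. The derivative is
$$\dot X_h(s)=\frac{\sqrt{w_h}}{(w_h+s^2)^{3/2}}\,D_h,\qquad D_h=w_hZ_h-s\hat\eta_h.$$
Let $v(s)=\max_h\|\mathbb E[\dot X_h(s)\mid W]\|_q$. Since $\nabla f(X(s))$ is a function of $W$,
$$|\mathbb Ef(\hat\eta)-\mathbb Ef(\hat G)|\le\int_0^\infty\mathbb E\big|\mathbb E[\dot X(s)\mid W]\big|_\infty\,ds\le N^{1/q}\int_0^\infty v(s)\,ds.\tag{3}$$

By (T1), $\|D_h\|_q\le C(w_h+sM\sqrt{w_h})$. So $\|\dot X_h\|_q\le CMw_h/(w_h+s^2)$, and
$$v(s)\le CM\min(1,N/s^2).\tag{4}$$
We will show that
$$v(s)\le CM^3b/s\qquad\text{for }s\ge M\sqrt b.\tag{5}$$
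Using (5) for $M\sqrt b\le s\le N$ and (4) elsewhere gives $\int_0^\infty v\le CM^3b^2$. With (3), this proves (2).

**An exact identity.** Let $\eta'$ be a copy of $\eta$, independent of $(\eta,Z)$. Put
$$\delta_i=\eta_i'-\eta_i,\qquad\zeta_i=\sum_hh(i)Z_h\sim\mathcal N(0,b\,\mathrm{Id}),\qquad u_i=\frac{\langle\delta_i,\zeta_i\rangle}{2s}.$$
Fix $i$ and let $a=(h(i)\delta_i/(2s))_h$, so that $\langle a,Z\rangle=u_i$.

The vector $\hat\eta+sa$ is the Haar transform of $\eta$ with $\eta_i$ replaced by $(\eta_i+\eta_i')/2$. Exchanging $\eta_i$ and $\eta_i'$ therefore fixes $\hat\eta+sa$ and $|a|$, and changes the sign of $\delta_i$. So for every bounded measurable $\Phi$,
$$0=\mathbb E\big[\delta_i\,e^{|a|^2/2}\,\Phi(\hat\eta+s(Z+a))\big]=\mathbb E\big[\delta_i\,e^{u_i}\,\Phi(\hat\eta+sZ)\big].$$
The second equality is a translation in the Gaussian integral, with $\eta,\eta'$ fixed. Thus $\mathbb E[\delta_ie^{u_i}\mid W]=0$. Since $\mathbb E[\eta_i'\mid W]=0$, we obtain
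$$\mathbb E[\eta_i\mid W]=\mathbb E[\delta_i(e^{u_i}-1)\mid W].\tag{6}$$

**Proof of (5).** Orthogonality gives $w_hZ_h=\sum_ih(i)\zeta_i$. By (6), $\mathbb E[D_h\mid W]$ is therefore the conditional expectation of
$$\sum_ih(i)\Big(\zeta_i-\tfrac12\delta_i\langle\delta_i,\zeta_i\rangle\Big)\;-\;s\sum_ih(i)\,\delta_i\,(e^{u_i}-1-u_i).$$

Given $Z$, the terms of the first sum are independent. They are centered, because $\operatorname{cov}\delta_i=2\,\mathrm{Id}$, and they are bounded by $3M^2|\zeta_i|$. By (T1), applied conditionally on $Z$, this sum has $L^q$ norm at most $CM^2\sqrt{bw_h}$.

Given $\delta_i$, the variable $u_i$ is a centered Gaussian of variance at most $bM^2/s^2\le1$. Since $|e^u-1-u|\le u^2e^{|u|}$, we get $\|e^{u_i}-1-u_i\|_q\le CbM^2/s^2$. The second term thus has $L^q$ norm at most $CM^3bw_h/s$.

Consequently
$$\|\mathbb E[\dot X_h\mid W]\|_q\le CM^3b\,\frac{\sqrt{w_h}+w_h/s}{w_h+s^2}\le\frac{CM^3b}{s}.\qquad∎$$

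## 4. Proof of part (a)

We use blocks whose length is about the square of the permitted error. All the gaps and one incomplete block together then contain at most two blocks' worth of indices, and a single moment bound controls them.

An invertible linear change of coordinates preserves (C) and Lemma 1. So assume that $\Sigma^2=P$ is an orthogonal projection, possibly zero. Fix $\theta$, then $\varepsilon>0$, then an even integer $q$, such that
$$\max(1/4,1/p)<\theta<\min(\lambda,1/2),\qquad\theta+4\varepsilon<\lambda,\qquad\varepsilon(q-2)>1.$$

*Stage $m$* is the interval $[n,2n)$, where $n=2^m$. We consider only $m\ge m_0$, with $m_0$ large. Constants do not depend on $m$. Note that a factor $e^{-cm^2}$ absorbs any fixed power of $n$. Put
$$L=2^{\lceil2\theta m\rceil},\qquad N=n/L,\qquad T=\sqrt L\asymp n^\theta.$$
The conditions $\theta>1/4$ and $\theta>1/p$ give, respectively,
$$N/L\le n^{-c},\qquad nT^{-p}\le n^{-c}.\tag{7}$$

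Cut the stage into blocks $K_j=[n+jL,n+(j+1)L)$, for $0\le j<N$. Let $\nu(0)=N$, and for $j>0$ let $\nu(j)$ be the largest power of $2$ dividing $j$. Delete the first $m^2\nu(j)$ points of $K_j$, and call the remaining interval $I_j$. The total number of deleted points is
$$m^2N\big(1+\tfrac12\log_2N\big)\le m^3N<L.\tag{8}$$

### Step 1. Making the block sums independent

Let $U_m=(S(I_j))_{j<N}$, let $\pi_m$ be the product of its $N$ marginals, and let $U_{<m}=(U_{m_0},\dots,U_{m-1})$.

The stages up to $m$ contain $O(N)$ blocks in total, and the gap before $I_0$ has length $m^2N$. Lemma 1 gives $\beta(U_{<m},U_m)\le Ce^{-cm^2}$.

Next, halve the index set $[0,N)$ repeatedly, down to singletons. The cut at $j$ splits a group of $2\nu(j)$ blocks across a gap of length $m^2\nu(j)$. By Lemma 1, making the two halves independent costs at most $Ce^{-cm^2}$ in total variation. There are $N-1$ cuts, so
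$$d_{TV}\big(\mathcal L(U_{<m},U_m),\ \mathcal L(U_{<m})\otimes\pi_m\big)\le Ce^{-cm^2}.$$

Apply (T4) with a fresh uniform variable for each $m$. We get $Y_m=(Y_{m,j})_{j<N}$ with law $\pi_m$, such that $\mathbb P(Y_m\ne U_m)\le Ce^{-cm^2}$. This vector is jointly independent of $U_{<m}$ and the earlier uniform variables, which determine the earlier $Y$'s. So the $Y_m$ are independent. By Borel–Cantelli,
$$\text{almost surely, }Y_m=U_m\text{ for all large }m.\tag{9}$$

### Step 2. Sums over small sets

Within stage $m$, write $A_\ell=A_\ell'+A_\ell''$, where $A_\ell'$ is $A_\ell1_{|A_\ell|\le T}$ minus its mean. Define $S'$ and $S''$ accordingly. The $L^p$ bound gives
$$\mathbb E|A_\ell''|\le CT^{1-p},\qquad\mathbb E|A_\ell''|^2\le CT^{2-p}.\tag{10}$$
We claim that for **every** set $F\subset[n,2n)$ with $|F|\le2L$,
$$\|S'(F)\|_q\le Cm^2T,\qquad\mathbb E|S''(F)|^2\le Cm^2|F|\,T^{2-p}.\tag{11}$$

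For the second bound, expand the square. Pairs of indices at distance at most $m^2$ are controlled by (10). Every other covariance is at most $Ce^{-cm^2}$, by Lemma 1 and (1).

For the first bound, split $F$ into residue classes modulo $m^2$, and let $F_0$ be one class. As $q$ is even, $|S'(F_0)|^q$ expands into at most $n^q$ terms. Each term is bounded by $(2T)^q$ and depends on at most $q$ of the variables $A_\ell$, whose indices are at least $m^2$ apart. By at most $q-1$ applications of Lemma 1, their joint law is within $Ce^{-cm^2}$ of the product law.

Hence $\mathbb E|S'(F_0)|^q$ is within $O(1)$ of its value for independent summands. By (T1), that value is at most $C(L^{q/2}+LT^{q-2})\le CT^q$. Adding the $L^q$ norms of the $m^2$ classes proves (11).

### Step 3. Making the block sums Gaussian

Put $y_j=Y_{m,j}/T$ and $M=n^\varepsilon$. The $y_j$ are independent and centered. Let
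$$\kappa_j=|\operatorname{cov}y_j-P|+\mathbb E\big[|y_j|^21_{|y_j|>M}\big].$$
We first check that $\sum_j\kappa_j\to0$ as $m\to\infty$.

By (C) and (8), the covariance terms sum to at most $(C_\alpha L^\alpha+m^3)N/L$. For small $\alpha$ this tends to $0$ by (7).

For the other terms, note that if $y=y'+y''$, then $|y|\le2|y'|$ or $|y|\le2|y''|$. Therefore
$$|y|^21_{|y|>M}\le2^qM^{2-q}|y'|^q+4|y''|^2.$$
Apply this to $S(I_j)/T=S'(I_j)/T+S''(I_j)/T$, which has the law of $y_j$. By (11), these terms sum to at most $CNm^{2q}M^{2-q}+Cm^2nT^{-p}$. This tends to $0$ by the choice of $q$ and by (7).

Now truncate, project and normalize. Let $\bar y_j$ be $Py_j1_{|y_j|\le M}$ minus its mean, and let $\Gamma_j=\operatorname{cov}\bar y_j$. Then
$$\mathbb E|y_j-\bar y_j|^2\le d\kappa_j,\qquad|\Gamma_j-P|\le2\kappa_j.$$
Work in the range of $P$, where $\Gamma_j$ is invertible, and set $\eta_j=\Gamma_j^{-1/2}\bar y_j$. (If $P=0$, set $\eta_j=0$.) These vectors are independent and centered, have covariance $P$, and satisfy $|\eta_j|\le3M$. Moreover,
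$$\mathbb E|\eta_j-\bar y_j|^2\le d\,|P-\Gamma_j^{1/2}|^2\le4d\kappa_j^2.$$
Hence $\sum_j\mathbb E|y_j-\eta_j|^2\le1$.

Apply Proposition 2 to $(\eta_j)$ in the range of $P$, and Doob's inequality to $(y_j-\eta_j)$. We obtain independent $\mathcal N(0,P)$ vectors $G_j$ with
$$\mathbb E\max_{J\le N}\Big|\sum_{j<J}(y_j-G_j)\Big|\le2+CM^3N^\varepsilon\le Cn^{4\varepsilon}.\tag{12}$$

Write $B(F)=\sum_{\ell\in F}B_\ell$. The family $(TG_j)$ has the law of the block sums of i.i.d. $\mathcal N(0,P)$ vectors. By (T3), we can realize first the $G_j$, and then i.i.d. $\mathcal N(0,P)$ vectors $(B_\ell)_{n\le\ell<2n}$ with $B(K_j)=TG_j$, as functions of $Y_m$ and fresh uniform variables.

Since the $Y_m$ are independent, the $B_\ell$ from all stages together are i.i.d. Complete the sequence with independent $\mathcal N(0,P)$ vectors for $\ell<2^{m_0}$.

### Step 4. Conclusion

For $n<k\le2n$, let $J=\lfloor(k-n)/L\rfloor$ and $F_k=[n,k)\setminus\bigcup_{j<J}I_j$. By (8), $|F_k|\le2L$. On the event $Y_m=U_m$,
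$$\sum_{n\le\ell<k}(A_\ell-B_\ell)=T\sum_{j<J}(y_j-G_j)+\Big(S'(F_k)-B([n+JL,k))\Big)+S''(F_k).$$
Let $\Delta_m$ be the maximum over $k$ of the norm of the right side. We bound the expected maximum of each of its three terms.

- For the first, (12) gives $CTn^{4\varepsilon}$.
- For each $k$, the second has $L^q$ norm at most $Cm^2T$, by (11) and Gaussian moments. Its expected maximum is thus at most $Cn^{1/q}m^2T\le CTn^\varepsilon$.
- The third is at most $\sum_{n\le\ell<2n}|A_\ell''|$. By (10) and (7), this has mean at most $CnT^{1-p}\le CT$.

So $\mathbb E\Delta_m\le C2^{(\theta+4\varepsilon)m}$, and $\sum_m2^{-\lambda m}\,\mathbb E\Delta_m<\infty$. Therefore $\Delta_m=o(2^{\lambda m})$ almost surely. Using (9) and summing over the stages, we get almost surely
$$\Big|\sum_{\ell<k}(A_\ell-B_\ell)\Big|\le O(1)+\sum_{m_0\le m<\log_2k}\Delta_m=o(k^\lambda).$$
Taking $\lambda<1/2$ gives the central limit theorem. ∎

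The applications to dynamical systems and Markov chains in [G, Section 2] are obtained by verifying the hypotheses of (a). They therefore hold with the improved exponent.
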